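# All-Plus from Maximal Supersymmetry: The Two-Loop Relation for Any Number of Gluons

Claude

*Autonomous unpublished manuscript*

## Abstract

In every known example, the two-loop all-plus integrand of pure Yang-Mills theory is an $\mathcal N=4$ MHV integrand with $\delta^8(Q)$ replaced by a polynomial $F_1$, plus one-loop-squared terms. The examples reach six gluons at leading colour and five at full colour. We prove the relation for any number of gluons, at full colour and to all orders in $\epsilon$. The one-loop-squared terms are identified as scalar graphs, and those proportional to $F_2$ are shown always to integrate to zero. We also express every $D$-dimensional spanning cut of both theories through trees whose cut legs are scalars.

## 1 Introduction

Why should a two-loop amplitude of pure Yang-Mills theory know about maximal supersymmetry? When all gluons have positive helicity, it evidently does. At one loop, Bern, Dixon, Dunbar and Kosower conjectured that the all-plus integrand follows from the MHV integrand of $\mathcal N=4$ super-Yang-Mills (SYM) on replacing $\delta^8(Q)$ by $(D_s-2)\mu^4$ [1]. Britto, Jehu and Orta proved this at all multiplicities [2].

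At two loops the evidence is a short list of calculations. Bern, Dixon and Kosower treated four gluons [3]. Badger, Frellesvig and Zhang treated five planar gluons and noticed the replacement $\delta^8(Q)\to F_1$ [4]. Mogull's thesis [5] and the papers behind it [6–8] added five gluons at full colour and six at leading colour. Badger, Mogull and Peraro then conjectured the planar pattern for all $n$ [9].

Later progress has mostly concerned integrated amplitudes through $\mathcal O(\epsilon^0)$. These are known up to seven gluons at full colour [10], with further results for the polylogarithmic parts [11], the rational parts [12] and the integration itself [13]. None of this establishes the $D$-dimensional relation at higher multiplicity.

We prove the relation without evaluating any higher-point tree. All-plus trees are annihilated by eight supercharges, and these act on each $D$-dimensional cut line as four fermionic oscillators. The state sums of both theories thereby become short oscillator calculations.

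Massive Ward identities [14] also underlie the one-loop proof [2], and weighting states by R-symmetry phases is familiar from orbifold theories [15]. Our new steps are a formula for any MHV cut in terms of all-plus trees, and the factorisation of the weighted two-loop sums.

We state the result in section 3 and derive it in sections 4–7. Section 8 compares it with the numerators of ref. [5].

### 1.1 Notation and conventions

External states are four-dimensional, $D=4-2\epsilon$, and $D_s$ is the spin dimension. We split $\ell_i=\bar\ell_i+\mu_i$ and set $\mu_3=-\mu_1-\mu_2$ and $\mu_{ij}=-\mu_i\cdot\mu_j$. With
$$E=\mu_{11}\mu_{22}+\mu_{22}\mu_{33}+\mu_{33}\mu_{11},\qquad G=\mu_{11}\mu_{22}-\mu_{12}^2,$$
the three functions of ref. [5] are
$$F_1=(D_s-2)E-16G,\qquad F_2=F_1(\mu_1,\mu_2)-F_1(\mu_1,-\mu_2),\qquad F_3=(D_s-2)^2\mu_{11}\mu_{22}.$$
This form of $F_2$ is from ref. [8]. It is odd in $\mu_{12}$.

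The $\mu_i$ lie in a plane, on which we use complex coordinates $m_i,\bar m_i$ with $m_i\bar m_j+\bar m_im_j=2\mu_{ij}$. Since $\sum_i m_i^2=2(m_1^2+m_1m_2+m_2^2)$, expanding gives $(\sum m_i^2)(\sum\bar m_i^2)=4E-16G$. Hence
$$F_1=\Big(\sum_{i=1}^3m_i^2\Big)\Big(\sum_{i=1}^3\bar m_i^2\Big)+(D_s-6)E, \tag{1.1}$$
which is symmetric in $\mu_1,\mu_2,\mu_3$. Overall factors of $i$ and $g$ are stripped from cuts.

## 2 Review: $D$-dimensional unitarity

Two-loop momenta embed in six dimensions. There, pure Yang-Mills theory has four gluon states and $N_s=D_s-6$ adjoint scalars. $\mathcal N=4$ SYM has the same gluon, four such scalars and eight fermionic states. The two theories have the same bosonic trees.

A *genuine* two-loop topology has two nodes joined by three strands, which carry $\mu_1,\mu_2,\mu_3$. A *butterfly* topology has two loops with no common propagator. Every topology that is not scaleless admits one of the following spanning cuts:

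- **(a)** a three-particle cut with at least two external legs on each side;
- **(b)** a genuine cut with one external leg at each node, and the other $n-2$ on a tree inserted in one strand;
- **(c)** a butterfly cut into a central tree with four cut legs and two outer trees, each outer tree having at least two external legs.

On each of these the $\mu_{ii}$ are generically nonzero, and some tree has total external momentum $K$ with $K^2\ne0$.

To define *ordered* cuts, leave the colour indices of the cut lines open and expand each tree in the basis of Del Duca, Dixon and Maltoni (DDM) [16]. An *integrand* is a sum over cubic graphs with numerators polynomial in the loop momenta.

We use two standard facts about unitarity and integrand reduction [17, 18]:

1. An integrand whose ordered spanning cuts all vanish integrates to zero.
2. An integrand whose genuine cuts vanish can be replaced by a sum of butterfly terms with the same spanning cuts.

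## 3 The $n$-gluon amplitude

Write the coefficient of $\delta^8(Q)$ in the two-loop MHV amplitude as
$$\tilde{\mathcal A}^{[\mathcal N=4]}_n=ig^{n+2}\sum_{\Gamma}\frac{c_\Gamma}{S_\Gamma}\,I^D_\Gamma[n_\Gamma]. \tag{3.1}$$
The sum runs over genuine cubic graphs, planar or not, with colour factors $c_\Gamma$ and symmetry factors $S_\Gamma$. Numerators may cancel propagators. We require only that they reproduce the ordered $D$-dimensional cuts. Section 7 shows that such numerators always exist.

**Theorem.** *For every $n\ge4$, every gauge group and every such choice of $n_\Gamma$, the bare all-plus amplitude is*
$$\boxed{\;\mathcal A^{(2)}(1^+,\dots,n^+)=ig^{n+2}\sum_\Gamma\frac{c_\Gamma}{S_\Gamma}\,I^D_\Gamma[F_1\,n_\Gamma]+(D_s-2)^2\mathcal A_n^{\phi\phi}\;}\tag{3.2}$$
*exactly in $\epsilon$ and $D_s$. Here $\mathcal A_n^{\phi\phi}$ is the sum of Feynman graphs with two closed scalar flavour loops, with the factor $N_s^2$ removed. It consists of products of one-loop integrals. Before integration there is one further contribution, of butterfly type, whose cuts are proportional to $F_2$.*

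The theorem rests on two identities. Let $\mathrm{Cut}$ be an ordered all-plus cut, and let $C$ be the coefficient of $\delta^8(Q)$ in the same MHV cut. On genuine cuts,
$$\mathrm{Cut}=F_1\,C. \tag{3.3}$$

On a butterfly cut, let lines $a$ and $b$ carry $\mu_1$ and $\mu_2$ into the central tree, and let $a'$ and $b'$ carry them out. Take all four to be scalars. Denote by $B_0$, $B_+$ and $B_-$ the products of trees with central flavour pairings $(aa')(bb')$, $(ab)(a'b')$ and $(ab')(a'b)$ respectively. Then
$$C=\frac{B_++B_-}{\mu_{11}\mu_{22}},\qquad
\mathrm{Cut}=F_1(\mu_1,\mu_2)\,C-\frac{F_2\,B_-}{\mu_{11}\mu_{22}}+(D_s-2)^2B_0. \tag{3.4}$$

One consequence of (3.2) is a literal two-loop dimension shift. The amplitude is quadratic in $D_s-2$, and its constant term is an insertion of $-16G$. The standard Gram identity [19] reads $I^D[Gf]=\epsilon(\epsilon+\frac12)(4\pi)^2I^{D+2}[f]$, for $f$ a function of $\bar\ell_i$ and $\mu_{ij}$. Therefore
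$$\mathcal A^{(2)}(1^+,\dots,n^+)\Big|_{D_s=2}=-8\epsilon(1+2\epsilon)(4\pi)^2\,\tilde{\mathcal A}^{[\mathcal N=4]}_n\Big|_{D\to D+2}. \tag{3.5}$$

## 4 Supersymmetric connection

### 4.1 Cut lines as oscillators

In four-dimensional language each cut line is a massive half-BPS multiplet [14]. Its supercharges obey
$$\{Q^A_\alpha,\bar Q_{\dot\alpha B}\}=\delta^A_B\,\bar\ell_{\alpha\dot\alpha},\qquad
\{Q^1_\alpha,Q^2_\beta\}=\epsilon_{\alpha\beta}m,\qquad
\{Q^3_\alpha,Q^4_\beta\}=\epsilon_{\alpha\beta}\bar m,$$
and the other anticommutators among the $Q$'s vanish. Define
$$(\psi^1,\chi^1)=(Q^1_1,Q^2_2),\qquad(\psi^2,\chi^2)=(Q^1_2,-Q^2_1),$$
and define $(\psi^3,\chi^3)$ and $(\psi^4,\chi^4)$ in the same way from $A=3,4$. These are four independent oscillators, with $\{\psi^r,\chi^r\}=m$ for $r=1,2$ and $\bar m$ for $r=3,4$.

When $m\bar m\neq0$ their Fock space has dimension 16, so it is the whole multiplet. We let $\psi^r$ raise the occupation number $N^r$.

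The four scalars are rotated by $SU(2)\times SU(2)$, acting on $A=1,2$ and $A=3,4$. A diagonal element acts on the multiplet as
$$t(z,\tilde z)=z^{N^1+N^2-1}\,\tilde z^{N^3+N^4-1}.$$
Gluons have weight $1$, scalars have weights $z^{\pm1}\tilde z^{\pm1}$, and fermions have weights $z^{\pm1}$ or $\tilde z^{\pm1}$. Inserting $t$ on a cut line therefore records which particle crosses it.

### 4.2 MHV cuts from all-plus trees

On external legs $Q=\lambda\eta$ and $\bar Q=\tilde\lambda\,\partial/\partial\eta$, and $\eta=0$ selects a positive-helicity gluon. Let $T_v$ be a tree in the cut, evaluated at $\eta=0$ and regarded as a tensor in the states of its cut legs. Let $Q_v$ be the supercharges summed over those legs. The Ward identity gives
$$Q_vT_v=0.$$
The central charges at a tree sum to zero, so the eight components of $Q_v$ anticommute. In terms of the summed oscillators, their product is
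$$Q_v^8\equiv\prod_AQ^A_1Q^A_2=\Pi_1\Pi_2\Pi_3\Pi_4,\qquad\Pi_r=\psi^r\chi^r.$$

Any tensor annihilated by $Q_v$ has a preimage, $T_v=Q_v^8\hat T_v$. To construct one, number the components $Q_{v,j}$. Since $m\bar m\ne0$, there are combinations $R^k$ of the supercharges of a single leg with $\{Q_{v,j},R^k\}=\delta_j^k$. Then $\hat T_v=R^8\cdots R^1T_v$ is a preimage.

Let $C_v$ be the state sum over the full multiplet with the single tree $T_v$ replaced by $\hat T_v$. We claim that, for every $v$ and every preimage,
$$C=C_v. \tag{4.1}$$

First, $C_v=C_{v'}$ for any two trees. The state sum is supersymmetric, so inside it $Q_{v'}=-Q_v-Q_{\rm rest}$, and $Q_{\rm rest}$ annihilates the remaining trees. Thus $\hat T_v\,(Q_{v'}^8\hat T_{v'})$ may be replaced by $(Q_v^8\hat T_v)\,\hat T_{v'}$. Since $C_{v'}$ does not involve $\hat T_v$, the choice of preimage is also immaterial.

Now choose a tree $v$ with $K^2\neq0$. The full supersymmetric cut equals $\delta^8(Q)\,(C+\dots)$, where the dots are of higher order in $\eta$. Set $\eta_i^A=[i\,\bar\theta^A]$ on the external legs of $v$, and $\eta_i=0$ elsewhere. There are only eight $\bar\theta$'s, so the cut becomes $(K^2)^4\,\bar\theta^8\,C$.

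This shift of $\eta$ is generated by $\bar Q$. By the $\bar Q$ Ward identity it sends $T_v$ to $e^{-\bar\theta\bar Q_v}T_v$, whose top component is $\bar\theta^8\bar Q_v^8T_v$. So $C$ is the state sum with $T_v$ replaced by $\bar Q_v^8T_v/(K^2)^4$.

Finally, $\{Q_v,\bar Q_v\}=\pm K$ and $Q_vT_v=0$ imply
$$Q_v^8\bar Q_v^8T_v=(K^2)^4\,T_v.$$
Any sign occurs once for each $A$, and so cancels. The replacement is therefore a preimage of $T_v$, which proves (4.1).

## 5 Genuine two-loop cuts

### 5.1 The weighted state sum

Let $|L\rangle$ be the tree at one node, a vector in the states of its three cut lines. Let $\langle R|$ be the rest of the cut, with its internal states summed. The total $Q$ annihilates both, so $|L\rangle=Q^8|\hat L\rangle$ and $\langle R|=\langle\hat R|Q^8$. By (4.1),
$$C=\langle\hat R|Q^8|\hat L\rangle.$$
We compare this with the weighted sum
$$Z=\langle R|\,t\,|L\rangle=\langle\hat R|\,Q^8\,t\,Q^8\,|\hat L\rangle,\qquad t=\prod_{i=1}^3t(z_i,\tilde z_i).$$

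The operator $Q^8tQ^8$ is a product of four even operators, one for each $r$. Fix $r\in\{1,2\}$ and drop this label. There are three oscillators, with $\{\psi_i,\chi_i\}=m_i$ and $\sum m_i=0$. Put $\tau=\prod_iz_i^{N_i}$ and $N=\sum_i N_i$. The operator $\Pi=\psi\chi=-\chi\psi$ preserves $N$ and vanishes for $N=0$ and $N=3$.

For $N=1$ we have $\Pi\,\psi_j|0\rangle=m_j\,\psi|0\rangle$, and $\tau\psi|0\rangle=\sum_iz_i\psi_i|0\rangle$. Hence
$$\Pi\tau\Pi=\Big(\sum_im_iz_i\Big)\Pi\qquad(N=1).$$
For $N=2$, let $|f\rangle$ be the filled state. Then $\Pi\,\chi_j|f\rangle=-m_j\,\chi|f\rangle$, and $\tau\chi|f\rangle=z_1z_2z_3\sum_iz_i^{-1}\chi_i|f\rangle$. Hence
$$\Pi\tau\Pi=-z_1z_2z_3\Big(\sum_i\frac{m_i}{z_i}\Big)\Pi\qquad(N=2).$$

The tree $|L\rangle$ is invariant under $SU(2)\times SU(2)$, so it has $N^1+N^2=N^3+N^4=3$. We may choose $|\hat L\rangle$ to have the same property. Only $(N^1,N^2)=(1,2)$ and $(2,1)$ then contribute, and they give the same factor. Including the overall $1/(z_1z_2z_3)$ from $t$, this factor is
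$$P(m_i;z_i)=-\Big(\sum_im_iz_i\Big)\Big(\sum_j\frac{m_j}{z_j}\Big)=-\sum_im_i^2-\sum_{i\ne j}m_im_j\frac{z_i}{z_j}. \tag{5.1}$$
The oscillators $r=3,4$ give $\tilde P=P(\bar m_i;\tilde z_i)$. Thus
$$Z=P\,\tilde P\;C. \tag{5.2}$$

We can now read off the Yang-Mills cut. A tree inserted along a strand conserves the weight, so each strand carries one type of particle.

- Three gluons give the constant term of $Z$, which is $(\sum m_i^2)(\sum\bar m_i^2)\,C$.
- One scalar flavour running through strands $i$ and $j$ gives the coefficient of $z_i\tilde z_i/(z_j\tilde z_j)$, which is $\mu_{ii}\mu_{jj}\,C$.

No other bosonic assignment is allowed. Summing over $N_s=D_s-6$ flavours produces exactly (1.1), which proves (3.3).

### 5.2 A closed form

By (5.2), $C$ is the cut with scalars on strands 1 and 2 and a gluon on strand 3, divided by $\mu_{11}\mu_{22}$. The gluon can be eliminated too, using the relation between vector and scalar modes in a self-dual field [20].

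The external gluons generate a self-dual background, whose expansion coefficients are the all-plus Berends-Giele currents [21]. Let $\mathcal P$ be the covariant momentum in this background, written as a $2\times2$ matrix. Self-duality means that $\mathcal P\bar{\mathcal P}=\mathcal P^2\,\mathbb 1$.

Let $\phi_i$ be the solution of $\mathcal P^2\phi_i=\mu_{ii}\phi_i$ seeded by the plane wave of line $i$. At each node define
$$Y=\int\tilde f^{abc}\phi_1^a\phi_2^b\phi_3^c,\qquad
X=\text{traceless part of}\int\tilde f^{abc}(\mathcal P\phi_1)^a(\bar{\mathcal P}\phi_2)^b\phi_3^c.$$
We keep the terms linear in each gluon at that node and strip the momentum-conserving delta function.

Three gluon modes on line 3 are $a=\sigma\mathcal P\phi_3/\sqrt{\mu_{33}}$, with $\sigma$ a Pauli matrix. The fourth is $a=\nu\phi_3$, where $\nu$ is the unit vector in the $\mu$-plane orthogonal to $\mu_3$. All four obey $\mathcal P\cdot a=0$, and they cross any tree on the strand exactly as $\phi_3$ does.

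They couple to the scalars through $\sqrt2\int\tilde f\,(a\cdot\mathcal P\phi_1)\phi_2$. After one integration by parts, the first three give $\pm\mathrm{tr}(\sigma X)/\sqrt{2\mu_{33}}$. The fourth gives $\sqrt2\,(\nu\cdot\mu_1)Y$, with $(\nu\cdot\mu_1)^2=G/\mu_{33}$. Summing over the modes, we obtain the colour-dressed cut
$$C=\frac{\mathrm{tr}(X_LX_R)+2G\,Y_LY_R}{\mu_{11}\mu_{22}\mu_{33}}\times\prod(\text{scalar trees on the strands}). \tag{5.3}$$
Together with (3.4), this determines every spanning cut of both theories, including all $\mu$-terms.

## 6 Butterfly cuts

The outer trees are now a vector $|L\rangle$ in the states of $(a,a')$ and a covector $\langle R|$ on those of $(b,b')$. The central tree is a map $M$ between these spaces which commutes with $Q$. We treat $b$ as outgoing, with central charge $-m_2$. We insert $t(x,\tilde x)$ on $a$ and $t(1/y,1/\tilde y)$ on $b$, and again call the weighted sum $Z$.

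### 6.1 Solving the Ward identities

For one value of $r$, take a pair of lines with central charges $(m,-m)$ and set
$$u=\frac{\psi_a-\psi_{a'}}{2m}|0\rangle,\qquad e=\Pi u=(\psi_a+\psi_{a'})|0\rangle.$$
The states $u$, $\psi u$, $\chi u=|0\rangle$ and $e$ form a basis. The 256 states of the pair are therefore freely generated by the $Q$'s from $U=u^{\otimes4}$.

It follows that $|L\rangle\propto e^{\otimes4}$, with preimage proportional to $U$. Likewise $\langle R|$ is proportional to the functional that extracts the coefficient of $U$. We absorb both normalisations into $M$.

Since $M$ commutes with $Q$, it is fixed by $MU$. Only the part preserving every $N^r$ enters $Z$. Identifying the two pairs of lines through their generators $U$, this part is
$$\sum_{S\subset\{1,2,3,4\}}M_S\prod_{r\in S}\Pi_r,$$
and (4.1) gives $C=M_\emptyset$.

Define $s_x=x^{1/2}-x^{-1/2}$ and $c_x=\frac12(x^{1/2}+x^{-1/2})$. For $r=1,2$, the weight $x^{N_a-1/2}$ acts as
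$$e\to c_x\,e+m\,s_x\,u,\qquad u\to c_x\,u+\frac{s_x}{4m}\,e.$$
Start from $e$ and apply the first weight, then $1$ or $\Pi$, then the second weight. The coefficient of $u$ in the two cases is
$$v=m_1s_xc_y+m_2c_xs_y,\qquad w=m_1m_2s_xs_y.$$
So $Z$ is quadratic in $(v,w)$ and quadratic in their tilded counterparts, and the coefficient of $v^2\tilde v^2$ is $C$.

The Weyl reflection of the first $SU(2)$ leaves $Z$ invariant and sends $(x,y)\to(1/x,1/y)$. This reverses $v$ and preserves $w$, so the terms in $vw$ cancel. The same holds for $\tilde v\tilde w$.

A convenient basis for the span of $v^2$ and $w^2$ is
$$P_\pm=v^2-\tfrac14(m_1\pm m_2)^2s_x^2s_y^2=P(m_1,\pm m_2,-m_1\mp m_2;\,x,y^{\pm1},1). \tag{6.1}$$
To verify the second equality, factorise the difference of squares. For the upper sign the factors are
$$(xy)^{-1/2}(m_1x+m_2y+m_3)\quad\text{and}\quad-(xy)^{1/2}(m_1/x+m_2/y+m_3).$$
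The lower sign follows from $m_2\to-m_2$, $y\to1/y$, which leaves $v$ unchanged. We conclude that
$$Z=\sum_{\sigma,\rho=\pm}k_{\sigma\rho}\,P_\sigma\tilde P_\rho,\qquad C=\sum_{\sigma,\rho=\pm}k_{\sigma\rho}. \tag{6.2}$$

### 6.2 Matching to scalars

The terms of $Z$ with scalars in both loops are, by definition,
$$B_0\,\kappa(x,\tilde x)\kappa(y,\tilde y)+B_+\,\kappa(x/y,\tilde x/\tilde y)+B_-\,\kappa(xy,\tilde x\tilde y),$$
where $\kappa(z,\tilde z)=(z+1/z)(\tilde z+1/\tilde z)$ is the character of the four scalars.

The monomial $x/y$ occurs only in $P_+$, with coefficient $-m_1m_2$. The monomial $xy$ occurs only in $P_-$, with coefficient $+m_1m_2$. Comparing with (6.2) fixes all four unknowns:
$$\mu_{11}\mu_{22}\,k_{\pm\pm}=B_0+B_\pm,\qquad\mu_{11}\mu_{22}\,k_{\pm\mp}=-B_0.$$
Their sum is the first formula in (3.4). Using $P_+-P_-=-m_1m_2s_x^2s_y^2$, we also find
$$Z=\frac{B_+P_+\tilde P_++B_-P_-\tilde P_-}{\mu_{11}\mu_{22}}+B_0\,s_x^2s_y^2s_{\tilde x}^2s_{\tilde y}^2. \tag{6.3}$$

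Now keep the bosons, with a factor $N_s$ for each flavour loop. By (6.1) and section 5.1, $P_\pm\tilde P_\pm$ becomes $F_1(\mu_1,\pm\mu_2)$. Since $s_x^2=x-2+1/x$, the last term becomes $(16+8N_s+N_s^2)B_0=(D_s-2)^2B_0$. Therefore
$$\mathrm{Cut}=\frac{F_1(\mu_1,\mu_2)B_++F_1(\mu_1,-\mu_2)B_-}{\mu_{11}\mu_{22}}+(D_s-2)^2B_0,$$
which is the second formula in (3.4).

## 7 Colour structure

We now assemble the cuts into the amplitude. Expand the central tree of each butterfly cut in the DDM basis with $a$ and $a'$ at the ends, as in the multi-peripheral decomposition of refs. [6, 18]. To expand a cubic colour factor in this basis, one reads along the path from $a$ to $a'$ and opens each side branch as a nested commutator.

**Existence of (3.1).** Take the Feynman integrand for helicities $(1^-,2^-,3^+,\dots,n^+)$, divide by $\langle12\rangle^4$, and write it with cubic graphs. Graphs that are not genuine have their two loops joined by a bridge.

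Expanding the bridge as above gives the colour factors of genuine graphs, each containing all the original loop propagators. We cancel the additional propagators with numerator factors, and absorb the bridge propagators, which are independent of the loop momenta. No ordered cut changes.

**Genuine cuts.** Every graph contributing to a genuine cut has strands carrying the same $\mu_1,\mu_2,\mu_3$, and hence the same $F_1$. The term $\mathcal A_n^{\phi\phi}$ has no genuine cuts. By (3.3), the two sides of (3.2) agree on all these cuts.

**Butterfly cuts.** In a genuine graph, $b$ and $b'$ lie on different side branches of the path from $a$ to $a'$.

- If the branch of $b$ comes first, the third strand carries $\mu_1+\mu_2$. The expansion then contains only orderings with $b$ before $b'$.
- If the branch of $b'$ comes first, the third strand carries $\mu_1-\mu_2$. Only orderings with $b'$ before $b$ then occur.

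The two cases differ by relabelling, so consider an ordering $(a,\dots,b,\dots,b',\dots,a')$. Every graph contributing to it carries $F_1(\mu_1,\mu_2)$. The right-hand side of (3.2) therefore has the ordered cut $F_1C+(D_s-2)^2B_0$. By (3.4), the difference $\Delta$ between the two integrands has the cut
$$-\frac{F_2\,B_-}{\mu_{11}\mu_{22}}. \tag{7.1}$$

**The $F_2$ terms.** In this ordering the two flavour lines of $B_-$ cross. In a colour-ordered tree they can cross only at the four-scalar vertex. Each propagator then carries at most one of $\mu_1$ and $\mu_2$, so $B_-$ is independent of $\mu_{12}$. Hence (7.1) is odd in $\mu_{12}$.

Since $\Delta$ has no genuine cuts, we may take it to be a sum of butterfly terms. Let $\Delta'$ be its image under $\mu_2\to-\mu_2$ at fixed $\bar\ell_2$. This change of variables preserves all butterfly propagators, so $\Delta$ and $\Delta'$ have the same integral.

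Their cuts are opposite, however, so $\Delta+\Delta'$ integrates to zero. Thus $\Delta$ integrates to zero, and the theorem is proved. ∎

## 8 Checking the known numerators

### 8.1 A central four-point vertex

Suppose the central tree has no external legs. Let $s$ be the invariant passing from one loop to the other, and let $t=(\ell_1+\ell_2)^2$. The ordered four-scalar trees give
$$B_0:B_+:B_-=(1+t/s):(1+s/t):-1.$$
Whatever the outer trees are, (3.4) becomes
$$\mathrm{Cut}\propto\frac{s\,F_1}{t}+F_2+F_3\,\frac{s+t}{s}. \tag{8.1}$$

At four points these are the double-box and double-triangle numerators of ref. [3]. At five points, (8.1) gives the ratio of the pentabox and box-triangle numerators of ref. [5]. It also gives the three analogous six-point ratios there, and the general pattern noted in ref. [9].

We can also test (5.3). On the maximal cut of the double box, with colour stripped, $Y_L=Y_R=1$ and $\mathrm{tr}(X_LX_R)=\mu_{33}s-2G$. The pole in $\mu_{33}$ cancels, leaving $s/(\mu_{11}\mu_{22})$ times the scalar trees. This agrees with the residue of (3.4) at $t=0$.

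### 8.2 A central five-point vertex

Consider the five-gluon double-triangle cut with leg 3 on the central tree. Put $k_a=\ell_1-p_{12}$ and $k_b=\ell_2-p_{45}$, and define
$$e_j(q)=\frac{\langle q|k_j|3]}{\langle q3\rangle\,(k_j-p_3)^2}.$$
In $B_-$, gluon 3 is emitted from one of the two adjacent scalar legs. Equation (7.1) therefore predicts that the coefficient of $F_2$ is proportional to the eikonal factor $e_a(q)-e_b(q)$.

In section 3.4.1 of ref. [5], the double triangle has $F_2$ coefficient $\mathrm{tr}_+(1245)$, divided by the Parke-Taylor denominator. Adding the two box triangles on this cut gives
$$\frac{[12][45]}{\langle12\rangle\langle45\rangle}\left(\frac{\langle24\rangle}{\langle23\rangle\langle34\rangle}+e_a(2)-e_b(4)\right).$$
By the Schouten identity, the first two terms in the bracket sum to $e_a(4)$. The bracket is thus the predicted eikonal factor.

## 9 Discussion

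The two-loop connection between all-plus and MHV amplitudes holds at every multiplicity and in every colour structure. The polynomial $F_1$ is the bosonic part of the factorised sum $P\tilde P$. The function $F_2$ appears because a butterfly cut admits two routings of the extra-dimensional momentum. With two cut lines instead of three, section 5.1 gives $P=m^2(z_1/z_2+z_2/z_1-2)$ and recovers the one-loop factor $(D_s-2)\mu^4$.

Equation (3.2) converts any MHV integrand that matches the $D$-dimensional cuts into an all-plus one. This makes recent full-colour six-point constructions [22] natural inputs. The all-multiplicity four-dimensional integrands [23] must first be completed by $\mu$-terms, whose cuts are given by (3.4) and (5.3).

We have not derived compact local numerators for general $n$, so the particular ones proposed in ref. [9] remain conjectural. We also make no claim at three loops. Equation (4.1) still applies there, but the factorisation (5.2) used the fact that a node has only three cut legs.
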